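\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem, tikz}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
}
\def\proof{\noindent{{\sl Proof. }}}
\def\qed{\nobreak\ \hfill$\Box$\medbreak}
\newcommand\eps{\epsilon}
\newcommand\cone{\mathcal C}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Sign{\textsc{Sign}}
\newcommand\Approx{\textsc{Approx}}

\title{Planar chromatic polynomials are hard to approximate between two and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that approximating the chromatic polynomial of a planar graph is \#P-hard at every non-integer algebraic point between 2 and 4, and that finding its sign is \#P-hard at all of these points except $(5+\sqrt5)/2$. The main step is a proof of the conjecture of Perrett and Thomassen that this is the only number below 4 at which all planar chromatic polynomials are positive.
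\end{abstract}

\section{Introduction}

For a positive integer $q$, the number of proper $q$-colourings of a graph $G$ is given by a polynomial $P(G,q)$, and much of the theory of this chromatic polynomial concerns its sign at other real values of $q$. Birkhoff and Lewis \cite{BL} proved that it is positive on $[5,\infty)$ for every loopless planar graph, and their conjecture that 5 can be replaced by 4 is still open. Tutte \cite{Tu2} found an isolated point of positivity lower down, at $\tau+2=3.618\ldots$, where $\tau=(1+\sqrt5)/2$. Jackson \cite{Ja} surveys the classical results.

Royle \cite{Ro} showed that planar graphs can take negative values at every point of some interval $(4-\eps,4)$. He closed off a long strip of the triangular lattice with two end-graphs whose components along the dominant eigenvector of the transfer matrix have opposite signs. Perrett \& Thomassen \cite{PT} went on to show that planar chromatic roots are dense in $(32/27,4)$ apart from a small interval around $\tau+2$, and they conjectured that $\tau+2$ is the only number below 4 at which every planar chromatic polynomial is positive. Recently Mactabi \cite{Ma} proved that real roots of triangulations accumulate at each non-integer Beraha number, including $\tau+2$, but this does not supply a negative value at a prescribed point.

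These questions have a computational counterpart. Goldberg \& Jerrum \cite{GJ14} proved that for general graphs it is \#P-hard to find the sign of $P(G,q)$ whenever $q>32/27$ is algebraic and not an integer. Their argument needs gadgets that behave like edges of negative weight. For planar graphs such gadgets have not been available at every point of $(3,4)$, and Tutte's theorem shows that at $\tau+2$ they do not exist.

In this paper we settle the planar problem for all non-integer algebraic $q$ between 2 and 4. Approximating $|P(G,q)|$ is always \#P-hard, and so is finding the sign, with the single exception of $q=\tau+2$. We obtain the corresponding classification for the Tutte polynomial as well (Theorem~\ref{thm:hard}). The main step is to prove the conjecture of Perrett \& Thomassen (Theorem~\ref{thm:neg}), which we do without any machine computation by applying Royle's spectral method to the {\em second} eigenvalue of a strip. The same argument shows that the Birkhoff--Lewis conjecture would be refuted by a graph with one crossing that is negative somewhere above 4 (Theorem~\ref{thm:cross}).

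\section{Signs and approximations}

Graphs may have loops and parallel edges, and $|G|$ denotes the number of vertices plus the number of edges. We write $k(S)$ for the number of components of the spanning subgraph with edge set $S$, and $k(G)$ for that of $G$. For real $q$ and $y$, put
$$
Z(G)=\sum_{S\subseteq E(G)}q^{k(S)}(y-1)^{|S|}.
$$
When $q$ is a positive integer, this counts all $q$-colourings with a factor $y$ for each monochromatic edge. Hence, for every $q$,
\begin{equation}\label{eq:expand}
Z(G)=\sum_{S\subseteq E(G)}y^{|S|}P(G/S,q),
\end{equation}
and $Z(G)=P(G,q)$ when $y=0$. If $q=(x-1)(y-1)$, then the Tutte polynomial $T(G;x,y)$ is given by
$$
Z(G)=(x-1)^{k(G)}(y-1)^{|V(G)|}\,T(G;x,y).
$$

For fixed real algebraic $x$ and $y$ we consider two problems, each having a planar graph $G$ as its input.

\begin{description}
\item[$\Sign(x,y)$] Decide whether $T(G;x,y)$ is positive, negative or zero.
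\item[$\Approx(x,y)$] Find a rational $r$ with $\frac12|T(G;x,y)|\le r\le 2|T(G;x,y)|$.
\end{description}

Hardness is always with respect to polynomial-time Turing reductions. Our starting point is the theorem of Vertigan \cite{Ve} that {\em exact} evaluation of $T(G;x,y)$ for planar graphs is \#P-hard at every real algebraic point, except when $q\in\{1,2\}$ or $(x,y)=\pm(1,1)$.

The approximation problem for planar graphs was first studied systematically by Goldberg \& Jerrum \cite{GJ12}, who found regions of NP-hardness. Kuperberg \cite{Ku} proved \#P-hardness in a region with $q>4$ and $x,y<0$, and Galanis, Goldberg \& Herrera-Poyatos \cite{GGH} did so at many non-real and real points. On the chromatic line $y=0$, Bencs, Huizing \& Regts \cite{BHR} proved \#P-hardness at all non-real algebraic $q$ with $|q-1|>1$ or $\operatorname{Re}q>3/2$, and at some further points. Guo \& Zhang \cite{GZ} have recently dealt with the integers $q\ge4$.

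At a point where a planar gadget of negative weight is already known, the methods of \cite{GJ14,GGH,BHR} give hardness, and we claim no novelty there. What we add is the existence of such a gadget for {\em every} $q\in(3,4)$ other than $\tau+2$, and a separate reduction for $\tau+2$ itself.

\section{End-graphs}

An {\em end-graph} is a plane graph $A$ with a distinguished face bounded by a 4-cycle $a_1a_2a_3a_4$. For a positive integer $q$ and a proper $q$-colouring $c=(c_1,c_2,c_3,c_4)$ of this cycle, let $f_A(c)$ be the number of ways to extend $c$ to a proper $q$-colouring of $A$. This carries the same information as the partitioned chromatic polynomial of \cite{Ro}. Three particular functions of $c$ will be needed:
$$
J(c)=1,\qquad
E(c)=\begin{cases}1&c_2=c_4\\0&c_2\ne c_4,\end{cases}\qquad
I(c)=\begin{cases}1&c_1=c_3\\0&c_1\ne c_3.\end{cases}
$$
The next lemma is a form of the linear relation that Royle proves with Kempe chains.

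\begin{lemma}\label{lem:basis}
For each end-graph $A$ there are polynomials $\alpha,\beta,\gamma\in\mathbb Z[q]$ such that $f_A=\alpha J+\beta E+\gamma I$.
\end{lemma}

\proof
Apply inclusion-exclusion to the edges outside the distinguished cycle. A set $S$ of such edges contributes $\pm$ a power of $q$ if $c$ is constant on the vertices $a_i$ in each component of $S$, and contributes zero otherwise. If $S$ connects two consecutive vertices of the cycle, then its contribution is always zero. By planarity, $S$ cannot connect $a_1$ to $a_3$ in one component and $a_2$ to $a_4$ in another. The remaining sets contribute multiples of $J$, $E$ and $I$.
\qed

For any real $q$, we can therefore regard $f_A$ as a vector in the 3-dimensional real space $W$ with basis $J,E,I$. There are three natural operations on end-graphs, and each has a counterpart in $W$. In each case the formula is obtained by counting colourings for integer $q$, and it extends to real $q$ because both sides are polynomials.

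\begin{description}
\item[Rotation] Shifting the labels $a_i$ by one step replaces $f_A$ by $\rho f_A$, where $\rho$ is the linear map that fixes $J$ and exchanges $E$ with $I$.

\item[Concatenation] Given end-graphs $A$ and $B$, identify the path $a_2a_3a_4$ of $A$ with the path $b_2b_1b_4$ of $B$. The result is an end-graph with distinguished cycle $a_1a_2b_3a_4$. Summing over the colour of the shared middle vertex shows that its vector is $f_A*f_B$, where $*$ is the commutative bilinear product with identity $I$ and
$$
J*J=(q-2)J+E,\qquad J*E=E*E=(q-1)E.
$$

\item[Gluing] Identifying the distinguished cycles of $A$ and $B$ gives a planar graph whose chromatic polynomial is $\sum_c f_A(c)f_B(c)$. We write this as $\ip{f_A}{f_B}$.
\end{description}

To make the last form explicit, note that $f=\alpha J+\beta E+\gamma I$ takes the values
$$
f_1=\alpha+\beta+\gamma,\qquad f_2=\alpha+\gamma,\qquad f_3=\alpha+\beta,\qquad f_4=\alpha
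$$
on the four colour patterns of a 4-cycle. With $(q)_j=q(q-1)\cdots(q-j+1)$ we then have
\begin{equation}\label{eq:form}
\ip fg=(q)_2\,f_1g_1+(q)_3\,(f_2g_2+f_3g_3)+(q)_4\,f_4g_4 .
\end{equation}

\begin{lemma}\label{lem:ip}
If $q>3$, then $\ip\cdot\cdot$ is a positive definite inner product on $W$, the map $\rho$ is an isometry, and multiplication by any element of $W$ is self-adjoint.
\end{lemma}

\proof
The coefficients in \eqref{eq:form} are positive, and $\rho$ merely exchanges $f_2$ with $f_3$. For integer $q$,
$$
\ip{f*g}h=\sum f(c_1,c_2,c,c_4)\,g(c,c_2,c_3,c_4)\,h(c_1,c_2,c_3,c_4),
$$
where the sum is over all colours $c_2,c_4$ and all colours $c_1,c,c_3\notin\{c_2,c_4\}$. Each of $f,g,h$ is unchanged when its first and third arguments are exchanged, so the sum is symmetric in $f$, $g$ and $h$. This symmetry is a polynomial identity, and so holds for all $q$.
\qed

\section{The strips $L^n$}

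From now until the end of Section~\ref{sec:neg}, suppose that $q>3$. The multiplication table shows that
$$
e_0=\frac{E}{q-1},\qquad e_1=\frac{J-E}{q-2},\qquad e_2=I-e_0-e_1
$$
satisfy $e_i*e_i=e_i$ and $e_i*e_j=0$ for $i\ne j$. They are mutually orthogonal by Lemma~\ref{lem:ip}, and
\begin{equation}\label{eq:coords}
\alpha J+\beta E+\gamma I=\bigl(\gamma+(q-1)(\alpha+\beta)\bigr)e_0+\bigl(\gamma+(q-2)\alpha\bigr)e_1+\gamma e_2 .
\end{equation}
The three coefficients on the right are the eigenvalues of the transfer matrix given by multiplication by this vector.

Let $L$ be the end-graph consisting of the 4-cycle and the chord $a_1a_3$, so that its vector is $\ell=J-I$. Concatenating $n$ copies gives the strip $L^n$ shown in Figure~\ref{fig:strip}, whose vector is
\begin{equation}\label{eq:strip}
\ell^n=(q-2)^ne_0+(q-3)^ne_1+(-1)^ne_2 .
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
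\draw (0,0)--(7.5,0);
\foreach \x in {0,1.5,3,4.5,6,7.5}{
  \draw (3.75,1.6)--(\x,0)--(3.75,-1.6);
  \fill (\x,0) circle (3pt);}
\fill (3.75,1.6) circle (3pt) node[above=3pt] {$a_2$};
\fill (3.75,-1.6) circle (3pt) node[below=3pt] {$a_4$};
\node[left=3pt] at (0,0) {$a_1$};
\node[right=3pt] at (7.5,0) {$a_3$};
\end{tikzpicture}
\end{center}
\caption{The strip $L^5$}
\label{fig:strip}
\end{figure}

A long strip is dominated by $e_0$, so it behaves almost as though $a_2$ and $a_4$ had been identified. After a rotation, it is therefore close to a multiple of the identity $I$. When $3<q<4$, the main error term comes from the eigenvalue $-1$, and it {\em changes sign} with the parity of $n$. Thus we can move away from the identity both forwards and backwards along the direction
$$
h=\rho e_2=E-\frac{I}{q-1}-\frac{J-I}{q-2}.
$$
By \eqref{eq:coords}, this vector is
\begin{equation}\label{eq:h}
h=(b+m)e_0+(b-1)e_1+b\,e_2,
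\end{equation}
where
$$
b=\frac1{(q-1)(q-2)},\qquad m=\frac{(q-1)(q-3)}{q-2}>0 .
$$
Observe that $m=1$ if and only if $q^2-5q+5=0$, and that the only solution with $q>3$ is $q=\tau+2$.

\section{Negative values below four}\label{sec:neg}

Let $\cone$ be the closure of the set of non-negative linear combinations of the vectors $f_A$, where $A$ ranges over all end-graphs. This convex cone is closed under $*$ and $\rho$. It spans $W$, because it contains $J$ (the vector of the bare 4-cycle), $J-I$ and $J-E$. If $P(G,q)\ge0$ for all planar $G$, then gluing shows that
\begin{equation}\label{eq:acute}
\ip fg\ge0\qquad\text{for all }f,g\in\cone .
\end{equation}
We will show that the two directions of motion give $\cone$ so many symmetries that it must be circular, and that a circular cone is possible for only one value of $q$.

\begin{lemma}\label{lem:key}
Let $q>3$, and suppose that $P(G,q)\ge0$ for every planar graph $G$. If $\cone$ contains a vector $g=\lambda_0e_0+\lambda_1e_1+\lambda_2e_2$ with
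$$
\lambda_0>-\lambda_2>|\lambda_1|,
$$
then $q=\tau+2$.
\end{lemma}

\proof
Put $\eps_n=(q-1)(\lambda_2/\lambda_0)^n$, so that $\eps_n$ tends to zero and alternates in sign. The cone contains
$$
u_n=\frac{q-1}{\lambda_0^n}\,\rho(g^n)=I+\eps_n\bigl(h+(\lambda_1/\lambda_2)^n\rho e_1\bigr)=I+\eps_n\bigl(h+o(1)\bigr).
$$
Given a real $t\ne0$, let $n$ tend to infinity through the integers for which $\eps_n$ has the same sign as $t$, and put $N=\lfloor t/\eps_n\rfloor$. Working in the basis $e_0,e_1,e_2$, we see that the $N$th power of $u_n$ converges to the exponential of $th$, which therefore lies in $\cone$.

Let $M$ be the operator of multiplication by $h$, and put $M'=\rho M\rho$. We have shown that $e^{tM}\cone\subseteq\cone$ for every real $t$, positive or negative, and hence that $e^{tM}\cone=\cone$. The same holds for $M'$. The linear automorphisms of $\cone$ form a closed subgroup of $GL(W)$, whose Lie algebra contains $M$ and $M'$. It therefore contains
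$$
R=MM'-M'M .
$$

By Lemma~\ref{lem:ip}, the operators $M$ and $M'$ are self-adjoint, and so $R$ is skew-adjoint. We claim that $R\ne0$. By \eqref{eq:h}, each of $M$ and $M'$ has three distinct eigenvalues, so if they commuted then they would have the same eigenvectors. However $\rho e_0=(e_0+e_1+e_2)/(q-1)$ is an eigenvector of $M'$ but not of $M$. As $W$ has dimension three, it follows that the maps $e^{tR}$ are all the rotations about some axis, and $\cone$ is invariant under each of them.

By \eqref{eq:acute}, the cone does not contain both a non-zero vector and its negative. If $f\in\cone$ is non-zero, then the average of $f$ and its image under the half-turn is therefore a non-zero vector of $\cone$, and this average is the projection of $f$ onto the axis. For the same reason, all of these projections are positive multiples of one unit vector $a$. Thus $\cone$ is the cone over the set
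$$
\{f\in\cone:\ip fa=1\},
$$
which is closed, convex and invariant under rotation about $a$. This set is not a single point, because $\cone$ spans $W$, and it is not the whole plane, because of \eqref{eq:acute}. Hence it is a disc, and the boundary of $\cone\cup-\cone$ is the zero set of a non-degenerate quadratic form $\Phi$.

The map $e^M$ preserves this zero set, and a non-degenerate real conic determines its equation up to a scalar. So $\Phi(e^Mf)=\kappa\Phi(f)$ for some constant $\kappa$ and all $f$. Let $\mu_i$ be the eigenvalue of $M$ on $e_i$, and let $(\Phi_{ij})$ be the matrix of $\Phi$ in the basis $e_0,e_1,e_2$. Then $e^{\mu_i+\mu_j}=\kappa$ whenever $\Phi_{ij}\ne0$. As this matrix is non-singular, there is a permutation $\sigma$ such that
$$
\mu_i+\mu_{\sigma(i)}=\log\kappa\qquad(i=0,1,2).
$$
The three eigenvalues $b-1<b<b+m$ are thus permuted by a reflection of the real line, which must fix the middle one. Therefore $m=1$, and $q=\tau+2$.
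\qed

We can now prove the conjecture of Perrett \& Thomassen.

\begin{theorem}\label{thm:neg}
If $3<q<4$ and $q\ne\tau+2$, then there is a planar graph $G$ with $P(G,q)<0$. Consequently $\tau+2$ is the only real number less than $4$ at which the chromatic polynomial of every loopless planar graph is positive.
\end{theorem}

\proof
As $q-2>1>q-3>0$, equation \eqref{eq:strip} shows that the vector $g=\ell$ satisfies the inequalities of Lemma~\ref{lem:key}. This gives the first statement. At each $q\le3$, one of $K_1,\ldots,K_4$ has a non-positive chromatic polynomial, while positivity at $\tau+2$ is Tutte's theorem \cite{Tu2}.
\qed

\section{Hardness}

Throughout this section, $q>2$ and $y\in(-1,1)$ are fixed real algebraic numbers, and $x=1+q/(y-1)$. Implied constants may depend on $q$ and $y$. Arithmetic and comparisons in the number field $\mathbb Q(q,y)$ take polynomial time. We also use Liouville's inequality, which shows that $Z(G)$ is either zero or satisfies
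\begin{equation}\label{eq:liou}
2^{-O(|G|)}\le|Z(G)|\le2^{O(|G|)}.
\end{equation}

A {\em gadget} is a plane graph $H$ with two distinct terminals on a common face. If $H'$ is obtained by identifying the terminals, put
$$
s(H)=\frac{Z(H')}q,\qquad d(H)=\frac{Z(H)-Z(H')}{q(q-1)} .
$$
For integer $q$, these are the weighted numbers of ways to extend equal and unequal colours on the terminals. When $d(H)\ne0$, the {\em weight} of $H$ is $w=s(H)/d(H)$. Both $s$ and $d$ are multiplicative when gadgets are placed in parallel. Replacing a non-loop edge $e$ of a planar graph $G$ by $H$ gives a planar graph $G_H$ with
\begin{equation}\label{eq:sub}
Z(G_H)=d(H)\bigl(Z(G-e)+(w-1)Z(G/e)\bigr).
\end{equation}

\begin{lemma}\label{lem:neggadget}
If $y<0$, or if some planar graph has $P(G,q)<0$, then there is a gadget of negative weight.
\end{lemma}

\proof
A single edge has weight $y$, which deals with the first case. In the second, choose $G$ with as few edges as possible, let $e$ be one of its edges, and take $H=G-e$ with the ends of $e$ as terminals. Then $P(G-e,q)\ge0$, and so
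$$
P(G/e,q)=P(G-e,q)-P(G,q)>0.
$$
If $y=0$, this says that $d(H)<0<s(H)$. In general, replace every edge of $H$ by $j$ parallel edges. This has the effect of replacing $y$ by $y^j$, so the same inequalities hold for large $j$ by continuity.
\qed

\begin{lemma}\label{lem:dense}
Suppose that there is a gadget of negative weight. Given $r\in\mathbb Q(q,y)$ and a positive integer $N$, we can construct a gadget $H$ with $|w-r|\le2^{-N}$, and compute $d(H)$, in time polynomial in $N$ and the size of $r$.
\end{lemma}

\proof
Put $\theta=(y^2-1)/(y^2+q-1)$, so that $-1/(q-1)\le\theta<0$. Let $H_j$ be the path of length $j$ with each edge doubled. Diagonalising its transfer matrix gives $d(H_j)=(y^2+q-1)^j(1-\theta^j)/q\ne0$ and weight
$$
w_j=\frac{1+(q-1)\theta^j}{1-\theta^j}.
$$
Thus $0<w_3<1<w_{2j}$, and $\log w_{2j}\sim q\theta^{2j}$ as $j\to\infty$.

Suppose that $r>0$. Start with just enough parallel copies of $H_3$ (at least one) to make the weight at most $r$. Then for $j=1,\ldots,n$ in turn, add parallel copies of $H_{2j}$ for as long as the weight remains at most $r$. After stage $j$ we have $w\le r<w\,w_{2j}$. The copies of $H_3$ and $H_2$ number $O(1+|\log r|)$, and stage $j+1$ uses at most $\log w_{2j}/\log w_{2j+2}=O(1)$ copies. The final error is $O(r\theta^{2n})$, so some $n=O(N+|\log r|)$ suffices.

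If $r<0$, divide it by the weight of a fixed negative gadget, approximate the quotient, and add that gadget in parallel. If $r=0$, approximate $2^{-N-1}$ instead.
\qed

The next reduction follows the binary search of Goldberg \& Jerrum \cite{GJ14}, as developed in \cite{GGH,BHR}. We include it for completeness.

\begin{lemma}\label{lem:search}
If there is a gadget of negative weight, then $\Sign(x,y)$ and $\Approx(x,y)$ are both \#P-hard.
\end{lemma}

\proof
Either oracle decides whether $Z(G)=0$. We show that either one also lets us compute $Z(G)$ with relative error at most $2^{-N}$, in time polynomial in $|G|$ and $N$.

We may assume that $Z(G)\ne0$ and that $G$ has an edge $e$. If $e$ is a loop, then $Z(G)=yZ(G-e)$. If it is not a loop and $Z(G/e)=0$, then $Z(G)=Z(G-e)$. In the remaining case, put $w^*=1-Z(G-e)/Z(G/e)$. By \eqref{eq:sub},
$$
Z(G)=(y-w^*)\,Z(G/e),\qquad Z(G_H)=d(H)\,(w-w^*)\,Z(G/e).
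$$
By \eqref{eq:liou}, we have $|w^*|\le2^{O(|G|)}$ and $|y-w^*|\ge2^{-O(|G|)}$.

Suppose that $w^*$ is known to lie in an interval $[a,a+\delta]$. With an oracle for $\Sign$, use Lemma~\ref{lem:dense} to construct $H$ with weight within $\delta/10$ of the midpoint. The signs of $Z(G_H)$, $d(H)$ and $Z(G/e)$ give the sign of $w-w^*$, and so confine $w^*$ to an interval of length $3\delta/5$.

With an oracle for $\Approx$, querying the disjoint union of 100 copies of a graph improves the approximation factor to $2^{1/100}$. Construct $H$ with $|w-a|\le\delta/100$. From $|Z(G_H)|$, $d(H)$ and $|Z(G/e)|$ we obtain $|w-w^*|$ to within two per cent. This estimates $w^*-a$ with error less than $\delta/20$, and so confines $w^*$ to an interval of length $\delta/8$, allowing for rounding.

In both cases, $O(|G|+N)$ rounds give $y-w^*$ with relative error at most $2^{-N}/(4|G|)$. Each case reduces the problem to a single graph with one edge fewer, and multiplying the factors together gives $Z(G)$ to the required accuracy.

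Now $Z(G)$ is an algebraic number of bounded degree, whose minimal polynomial over $\mathbb Z$ has coefficients of size $2^{O(|G|)}$. The algorithm of Kannan, Lenstra \& Lov\'asz \cite{KLL} recovers such a number exactly, in polynomial time, from polynomially many of its binary digits. So we can evaluate $T(G;x,y)$ exactly, which is \#P-hard by Vertigan's theorem.
\qed

At $q=\tau+2$ and $y\ge0$, equation \eqref{eq:expand} shows that $Z$ is never negative, and there is no change of sign to search for. Instead we use two identities of Tutte \cite{Tu1,Tu2}. First, if $G^+$ is obtained from a plane graph $G$ by placing a new vertex in a face bounded by a $j$-cycle and joining it to every vertex of that cycle, then
\begin{equation}\label{eq:wheel}
P(G^+,\tau+1)=(-1)^j\tau^{1-j}P(G,\tau+1).
\end{equation}
Second, every plane triangulation $G$ with $n$ vertices satisfies
\begin{equation}\label{eq:golden}
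P(G,\tau+2)=(\tau+2)\,\tau^{3n-10}P(G,\tau+1)^2 .
\end{equation}

\begin{lemma}\label{lem:golden}
If $q=\tau+2$ and $0\le y<1$, then $\Approx(x,y)$ is \#P-hard.
\end{lemma}

\proof
As $P(K_4,\tau+1)<0$, Lemmas~\ref{lem:neggadget} and~\ref{lem:search} show that it is \#P-hard to approximate $|P(G,\tau+1)|$ within a factor of 2 for planar $G$. We reduce from this problem, and may assume that $G$ is simple.

In each block of $G$ with at least three vertices, every face is bounded by a cycle, and placing a new vertex in every face gives a simple triangulation. Let $G'$ be the disjoint union of these triangulations. The chromatic polynomial factorises over blocks, so \eqref{eq:wheel} and \eqref{eq:golden} give
$$
P(G,\tau+1)^2=C\,P(G',\tau+2),
$$
where $C>0$ is computable in polynomial time.

Replace each edge of $G'$ by $j$ parallel edges to form $G''$. By \eqref{eq:expand},
$$
|Z(G'')-P(G',\tau+2)|\le y^j\,2^{O(|G'|)},
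$$
while $P(G',\tau+2)\ge2^{-O(|G'|)}$ by Tutte's positivity theorem and Liouville's inequality. So for a suitable $j=O(|G'|)$, the two values differ by a factor of at most $3/2$. One call to the oracle now gives $|P(G,\tau+1)|$ within a factor of $\sqrt3$.
\qed

\begin{theorem}\label{thm:hard}
Let $x,y<1$ be real algebraic numbers such that $q=(x-1)(y-1)$ satisfies $2<q<4$ and $q\ne3$. Then $\Approx(x,y)$ is \#P-hard. The problem $\Sign(x,y)$ is solvable in polynomial time if $q=\tau+2$ and $\max(x,y)\ge0$, and is \#P-hard otherwise.
\end{theorem}

\proof
Planar duality exchanges $x$ and $y$, so we may assume that $y\ge x$. As $q<4$, this gives $-1<y<1$.

If $q\ne\tau+2$, then some planar graph is negative at $q$, namely $K_4$ when $q<3$ and the graph of Theorem~\ref{thm:neg} when $q>3$. In this case, and also when $y<0$, both problems are \#P-hard by Lemmas~\ref{lem:neggadget} and~\ref{lem:search}.

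This leaves $q=\tau+2$ with $y\ge0$, where Lemma~\ref{lem:golden} deals with $\Approx(x,y)$. By \eqref{eq:expand} and Tutte's positivity theorem, $Z(G)>0$ unless $y=0$ and $G$ has a loop, in which case $Z(G)=0$. The sign of $T(G;x,y)$ follows immediately.
\qed

Taking $y=0$ gives the results on the chromatic polynomial stated in the introduction.

\section{Graphs with one crossing}

Above 4, the eigenvalue $q-3$ of the strip overtakes the eigenvalue $-1$ in modulus, and $\ell$ no longer satisfies the hypothesis of Lemma~\ref{lem:key}. The lemma still applies to every other end-graph, and this has a consequence for graphs that are not planar.

\begin{theorem}\label{thm:cross}
Let $q>4$. If $P(G,q)<0$ for some graph $G$ that can be drawn in the plane with one crossing, then $P(G',q)<0$ for some planar graph $G'$.
\end{theorem}

\proof
Suppose that every planar graph is non-negative at $q$. Then $G$ is not planar, so its crossing edges $a_1a_3$ and $a_2a_4$ have four distinct ends. Add the four edges of the cycle $a_1a_2a_3a_4$ one at a time, drawing each alongside the crossing. At each step, the chromatic polynomial before adding the edge is the sum of the polynomial after adding it and the polynomial after contracting it. Contraction makes the two crossing edges adjacent, so that the crossing can be removed. The contracted graph is therefore planar and its contribution is non-negative. Hence the final graph is still negative at $q$.

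Deleting the two crossing edges from this graph leaves an end-graph $A$, with vector $f=\alpha J+\beta E+\gamma I$, say. The crossing edges force the cycle to receive four distinct colours, so the final graph has chromatic polynomial $(q)_4\,\alpha$. Thus $\alpha<0$.

Write $f=\nu_0e_0+\nu_1e_1+\nu_2e_2$. By \eqref{eq:coords} we have $\nu_1=\nu_2+(q-2)\alpha<\nu_2$. Also $e_1=\rho\ell/(q-2)$ lies in $\cone$, so \eqref{eq:acute} gives $\nu_1\ip{e_1}{e_1}=\ip f{e_1}\ge0$. Therefore $0\le\nu_1<\nu_2$.

By \eqref{eq:strip}, the vector $e_0=\lim\ell^n/(q-2)^n$ lies in $\cone$. Hence so does
$$
g=f^n*\ell+t\,e_0
$$
for all $n\ge1$ and $t\ge0$. Its coefficients on $e_1$ and $e_2$ are $(q-3)\nu_1^n$ and $-\nu_2^n$. Choosing first $n$ and then $t$ sufficiently large, we obtain a vector to which Lemma~\ref{lem:key} applies. This gives $q=\tau+2$, a contradiction.
\qed

The Birkhoff--Lewis conjecture thus implies that every graph with crossing number one is non-negative on $[4,\infty)$. The same cannot be true for three crossings, as $K_6$ is negative on $(4,5)$. We do not know what happens with two.

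\subsection{Notes}

The description of an end-graph by its behaviour on a 4-cycle, the self-adjointness of the transfer matrix with respect to the gluing form, and the use of a long strip to isolate one eigenvector are all taken from Royle \cite{Ro}. His strip is used once, to fix the sign of a single graph. Ours is used repeatedly, to generate symmetries of the cone of all end-graphs. The resulting proof is indirect, and gives no explicit bound on the size of a negative graph.

Lie groups generated by planar gadgets appear in the work of Aharonov, Arad, Eban \& Landau \cite{AAEL} and Kuperberg \cite{Ku}, who use density in such groups to simulate quantum circuits. The passage from a negative value to a useful two-terminal gadget is in the spirit of \cite{PT}. The quadratic identity \eqref{eq:golden}, which Fendley \& Krushkal \cite{FK} explain using the Temperley--Lieb algebra, makes it natural that a circular cone should occur at $\tau+2$. Lemma~\ref{lem:key} shows that no other value can behave in this way, but it does not reprove Tutte's positivity theorem.

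\begin{thebibliography}{99}

\bibitem{AAEL} D. Aharonov, I. Arad, E. Eban and Z. Landau. Polynomial quantum algorithms for additive approximations of the Potts model and other points of the Tutte plane. arXiv:quant-ph/0702008, 2007.

\bibitem{BHR} F. Bencs, J. Huizing and G. Regts. Approximating the chromatic polynomial is as hard as computing it exactly. {\em Comput. Complexity}, 33, 2024.

\bibitem{BL} G. D. Birkhoff and D. C. Lewis. Chromatic polynomials. {\em Trans. Amer. Math. Soc.}, 60:355--451, 1946.

\bibitem{FK} P. Fendley and V. Krushkal. Tutte chromatic identities from the Temperley--Lieb algebra. {\em Geom. Topol.}, 13:709--741, 2009.

\bibitem{GGH} A. Galanis, L. A. Goldberg and A. Herrera-Poyatos. The complexity of approximating the complex-valued Potts model. {\em Comput. Complexity}, 31, 2022.

\bibitem{GJ12} L. A. Goldberg and M. Jerrum. Inapproximability of the Tutte polynomial of a planar graph. {\em Comput. Complexity}, 21:605--642, 2012.

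\bibitem{GJ14} L. A. Goldberg and M. Jerrum. The complexity of computing the sign of the Tutte polynomial. {\em SIAM J. Comput.}, 43:1921--1952, 2014.

\bibitem{GZ} H. Guo and X. Zhang. Approximating spin systems on planar graphs. arXiv:2608.06172, 2026.

\bibitem{Ja} B. Jackson. Zeros of chromatic and flow polynomials of graphs. {\em J. Geom.}, 76:95--109, 2003.

\bibitem{KLL} R. Kannan, A. K. Lenstra and L. Lov\'asz. Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers. {\em Math. Comp.}, 50:235--250, 1988.

\bibitem{Ku} G. Kuperberg. How hard is it to approximate the Jones polynomial? {\em Theory Comput.}, 11:183--219, 2015.

\bibitem{Ma} R. Mactabi. Planar disk filters and real chromatic roots at Beraha numbers. arXiv:2610.23989, 2026.

\bibitem{PT} T. J. Perrett and C. Thomassen. Density of chromatic roots in minor-closed graph families. {\em Combin. Probab. Comput.}, 27:988--998, 2018.

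\bibitem{Ro} G. Royle. Planar triangulations with real chromatic roots arbitrarily close to four. arXiv:math/0511304, 2005.

\bibitem{Tu1} W. T. Tutte. On chromatic polynomials and the golden ratio. {\em J. Combin. Theory}, 9:289--296, 1970.

\bibitem{Tu2} W. T. Tutte. The golden ratio in the theory of chromatic polynomials. {\em Ann. New York Acad. Sci.}, 175:391--402, 1970.

\bibitem{Ve} D. Vertigan. The computational complexity of Tutte invariants for planar graphs. {\em SIAM J. Comput.}, 35:690--712, 2005.

\end{thebibliography}

\end{document}
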